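\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Int}{\operatorname{int}}

\title[Weak solutions of inverse null mean curvature flow]{Existence and uniqueness of weak solutions of inverse null mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Moore constructed weak solutions of inverse null mean curvature flow in asymptotically flat initial data sets with $\tr K\geq0$. We find the exact condition for existence. In dimensions three to seven, a weak solution exists if and only if the product of the exterior region with a line contains no compact outer trapped domain. We also prove a comparison principle. It shows that Moore's solutions are unique, and that the flow from the outermost MOTS is unique as well as existent whatever the sign of $\tr K$. Examples show that for general data both existence and uniqueness can fail.
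\end{abstract}
\maketitle

Let $(M^{n+1},g,K)$, $n\geq2$, be a smooth, complete, connected initial data set. We assume that it is asymptotically flat in the following weak sense: outside a compact set, $M$ consists of finitely many ends, with coordinates $x\in\R^{n+1}\backslash\bar B_1$ in which
\[
|g_{ij}-\delta_{ij}|+|x|\,|g_{ij,k}|+|x|\,|K_{ij}|\to0\qquad\text{as }|x|\to\infty .
\]
No energy condition is imposed. A hypersurface $\Sigma$ with outer unit normal $\nu$ has \emph{null mean curvature} $\theta^+=H+P$, where $H=\dv_\Sigma\nu$ and $P=\tr_\Sigma K$. It is \emph{outer trapped} if $\theta^+<0$, and a \emph{marginally outer trapped surface} (MOTS) if $\theta^+=0$.

Moore \cite{Mo} introduced the flow
\begin{equation}\tag{$*$}
\frac{\partial F}{\partial t}=\frac{\nu}{H+P},
\end{equation}
which for $K\equiv0$ is the inverse mean curvature flow studied by Huisken and Ilmanen \cite{HI}. If the evolving surfaces are the level sets of a function $u$, then $(*)$ becomes
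\begin{equation}\tag{$**$}
\theta^+[u]:=\dv\Bigl(\frac{\nabla u}{|\nabla u|}\Bigr)+\tr K-\frac{K(\nabla u,\nabla u)}{|\nabla u|^2}=|\nabla u| .
\end{equation}
The initial condition is a nonempty precompact open set $E_0$ with smooth boundary. We write $\Omega=M\backslash\bar E_0$ and $\tilde\Omega=\Omega\times\R$.

The surfaces jump across the plateaus of $u$, and there $u$ does not determine the normal that enters $P$. Moore therefore works in $(M\times\R,g+dz^2)$, with $K$ extended trivially. A hypersurface of the product with unit normal $\bar\nu=(\nu,\nu_z)$ has $\theta^+=H+P_{\bar\nu}$, where $P_{\bar\nu}=\tr K-K(\nu,\nu)$. For the graph of $w$, with its downward normal, this is \emph{Jang's operator}
\[
\N[w]=\Bigl(g^{ij}-\frac{\nabla^iw\nabla^jw}{1+|\nabla w|^2}\Bigr)\Bigl(\frac{\nabla_i\nabla_jw}{\sqrt{1+|\nabla w|^2}}+K_{ij}\Bigr).
\]
A weak solution is a pair $(u,\bar\nu)$, in which the unit field $\bar\nu$ is normal to the level sets of $u$ and, over the plateaus, to a foliation by MOTS. We recall the details in Definition \ref{def}.

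The main theorem of \cite{Mo} gives a weak solution when $\tr K\geq0$ on $\Omega$. The later existence theorems for related flows also rest on pointwise conditions. Huisken and Wolff \cite{HW} treat the speed $(H^2-P^2)^{-1/2}$ when $\tr K=0$, and Dong \cite{D} treats the speed $(H-\sigma(\nu,\nu))^{-1}$ when $\sigma\geq0$. Uniqueness is known for $K\equiv0$ \cite{HI}, and in Euclidean space when $P$ is replaced by a nonnegative function of position \cite{MS}. For terms depending on the normal it has been left open; see \cite[Section 6]{HW} and \cite[Section 5]{D}.

\medskip
Our first result replaces the trace condition by one that is necessary and sufficient.

\begin{Theorem}\label{exist}
Let $2\leq n\leq6$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a weak solution of $(**)$ with initial condition $E_0$.
\item[(b)] No nonempty open set $\tilde D\subset\subset\tilde\Omega$ has smooth outer trapped boundary.
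\item[(c)] For every compact $A\subset\Omega$ and every $\lambda>0$ there is a smooth function $f$ with $\N[f]>-\lambda$ on $A$.
\end{enumerate}
If these conditions fail, then some nonempty open set $D\subset\subset\Omega$ has smooth outer trapped boundary.
\end{Theorem}

Moore's hypothesis says that $\N[0]\geq0$, so it is the case $f=0$ of (c).

Call a nonempty connected open set $D\subset\subset\Omega$ a \emph{well} if $\partial D$ is a smooth MOTS and Jang's equation $\N[w]=0$ has a solution on $D$ with $w\to+\infty$ along all of $\partial D$. Our second result is that wells are the only possible source of non-uniqueness.

\begin{Theorem}\label{unique}
Let $n\geq2$ and suppose that $\Omega$ contains no well. Let $(v,\bar\mu)$ be a weak solution with initial condition $E_0$, and $(u,\bar\nu)$ a weak solution whose initial condition is contained in $E_0$. Then $u\geq v$ on $\Omega$. In particular, all weak solutions with initial condition $E_0$ have the same function $u$ on $\Omega$.
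\end{Theorem}

\begin{Corollary}\label{cor}
Let $2\leq n\leq6$. A weak solution exists, and $u|_\Omega$ is unique, in each of the following cases:
\begin{enumerate}
\item[(i)] $\tr K\geq0$ on $\Omega$;
\item[(ii)] no nonempty open set $D\subset\subset\Omega$ has smooth boundary with $\theta^+\leq0$.
\end{enumerate}
\end{Corollary}

Case (i) adds uniqueness to Moore's theorem. Case (ii) covers the flow from the outermost MOTS in arbitrary data. One might hope for existence and uniqueness with no hypothesis at all, but we give counterexamples to both.

We do not classify the solutions when a well is present, and we make no uniqueness claim for $\bar\nu$ inside the jump regions. We also do not treat existence for $n\geq7$. The definition of \cite{Mo} asks for $C^{1,\alpha}$ hypersurfaces, which regularity theory no longer provides in that range.

The uniqueness proof of \cite{HI} is variational, and does not survive the dependence of $P$ on $\nu$. We argue differently, using the monotone function $T(t)=\min\{u(x):v(x)\geq t\}$. To obtain $T(t)\geq t$ it is enough to show that $T'\geq1$ almost everywhere. A viscosity argument does this, provided $T$ has no intervals of constancy. On such an interval one flow would jump across the other. We exclude this by bending a blow-up solution of Jang's equation into a compact outer trapped barrier.

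\medskip
The paper is arranged as follows. In Section \ref{s1} we solve a regularised problem built on condition (c), and in Section \ref{s2} we pass to the limit. Section \ref{s3} recalls the variational formulation and derives the barrier properties of arbitrary weak solutions. Theorem \ref{exist} is proved in Section \ref{s4}. Section \ref{s5} studies jump regions, and Theorem \ref{unique} follows in Section \ref{s6}. Section \ref{s7} contains Corollary \ref{cor} and the examples. Standard elliptic theory is used as in \cite{GT}.

\section{Elliptic regularisation}\label{s1}

We follow the scheme of \cite{HI,Mo}, but perturb around the function in (c) instead of around zero. The first lemma is a version of the interior estimates of those papers.

\begin{Lemma}[Gradient estimate]\label{grad}
Let $f$ be smooth on a compact domain $G\subset M$, and suppose that $\N[f]=W+k$, where $W=\varepsilon\sqrt{1+|\nabla f|^2}$ and $\varepsilon>0$. If $\eta\in C_c^\infty(M)$ and $0\leq\eta\leq1$, then
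\[
\max_G\eta W\leq\max\bigl(\max_{\partial G}\eta W,\,C\bigr).
\]
Here $C$ depends only on $n$, on $\|\eta\|_{C^2}$, and on bounds for $\mathrm{Ric}$, $K$, $\nabla K$, $k$, $\nabla k$ on the support of $\eta$.
\end{Lemma}

\begin{proof}
On the graph $\Sigma$ of $f$, the function $\Theta=-\nu_z=\varepsilon/W$ satisfies the Jacobi equation
\[
\Delta_\Sigma\Theta+\bigl(|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)\bigr)\Theta=-\partial_z^\top H,\qquad H=W+k-P_{\bar\nu}.
\]
The tangent vector $\partial_z^\top=\partial_z+\Theta\bar\nu$ has horizontal part $O(\Theta)$, and the derivative of $\bar\nu$ along it is $-\nabla^\Sigma\Theta$. Hence $|\partial_z^\top(k-P_{\bar\nu})|\leq C(\Theta+|\nabla^\Sigma\Theta|)$. With $\ell=\log W$ we obtain
\[
|\mathrm{II}|^2\leq\Delta_\Sigma\ell-|\nabla^\Sigma\ell|^2+\Theta^{-1}|\partial_z^\top W|+C(1+|\nabla^\Sigma\ell|).
\]
At a positive interior maximum of $\eta W$ we have $\nabla^\Sigma\ell=-\nabla^\Sigma\eta/\eta$. Therefore $|\partial_z^\top W|\leq CW\Theta/\eta$, and
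$\Delta_\Sigma\ell-|\nabla^\Sigma\ell|^2\leq-\Delta_\Sigma\eta/\eta\leq C(1+W)/\eta$.
Since $|\mathrm{II}|^2\geq H^2/(n+1)$, this gives $(W-C)_+^2\leq C(1+W)/\eta$, and so $\eta W\leq C$.
\end{proof}

\textbf{The regularised problem.} Let $d$ be the distance to $E_0$, and choose $d_0>0$ so that the parallel surfaces $\{d=r\}$, $0<r\leq2d_0$, are smooth with bounded curvature. Choose $r_0$ so large that on $\{|x|\geq r_0\}$ we have $d>2d_0$ and
\[
\theta^+[\psi]>|\nabla\psi|,\qquad\text{where }\psi=\log(|x|/r_0).
\]
This is possible because the two sides are asymptotic to $n/|x|$ and $1/|x|$. Put $\psi=0$ on the rest of $M$. For integers $i>1/d_0$ let $\Omega_i=\{d>1/i,\ \psi<i\}$.

Assume (c), and choose $\underline f_i$ with $\N[\underline f_i]>-1/i$ on $\bar\Omega_i$. Define
\[
\mathcal E[u]=\N[f]-\varepsilon\sqrt{1+|\nabla f|^2},\qquad f=\underline f_i+u/\varepsilon ,
\]
and consider the problem
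\begin{equation}\tag*{$(*)_\varepsilon$}
\mathcal E[u]=-1/i\ \text{ in }\Omega_i,\qquad u=0\ \text{ on }\{d=1/i\},\qquad u=i\ \text{ on }\{\psi=i\}.
\end{equation}

\begin{Lemma}\label{reg}
For each $i$ and all sufficiently small $\varepsilon>0$, problem $(*)_\varepsilon$ has a smooth solution. It satisfies $u\geq\psi$, and $|\nabla u|\leq\Lambda$ on $\{d=1/i\}$, with $\Lambda$ independent of $i$ and $\varepsilon$.
\end{Lemma}

\begin{proof}
The operator $\mathcal E$ involves only derivatives of $u$. It therefore obeys the comparison principle, and its linearisations are invertible under Dirichlet conditions. If $\phi$ is smooth and has no critical points on a compact set, then $\mathcal E[\phi]\to\theta^+[\phi]-|\nabla\phi|$ uniformly there as $\varepsilon\to0$. We take $\varepsilon$ so small that $\mathcal E[0]>-1/i$ and that the finitely many strict inequalities used below hold.

We apply the continuity method to $\mathcal E[u]=k$, with $u=0$ on the inner boundary and $u=b$ on the outer boundary. First keep $b=0$ and move $k$ linearly from $\mathcal E[0]$ to $-1/i$; at the start, $u=0$ is a solution. Then keep $k=-1/i$ and raise $b$ from $0$ to $i$.

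\emph{Lower barriers.} Throughout we have $k\leq\mathcal E[0]$, so $u\geq0$. In the second stage $\mathcal E[\psi]>0>k$ on the closure of $\{0<\psi<i\}$, so also $u\geq\psi-i+b$.

\emph{Upper barriers.} Throughout we have $k\geq-1$. Any $\phi$ with $\theta^+[\phi]-|\nabla\phi|\leq-2$ is therefore a supersolution for small $\varepsilon$. The domain $\bar\Omega_i$ carries a function without critical points. A large multiple of it, plus a constant, gives $u\leq C_i$. Next put $d_i=d-1/i$ and $\phi=\Lambda d_i/(1-d_i/d_0)$, where $\Lambda-2$ bounds $|\theta^+|$ on the parallel surfaces. This is a supersolution on $\{0\leq d_i<d_0,\ \phi\leq C_i\}$, so $0\leq u\leq\phi$ there. This gives the asserted bound on the inner boundary. The same construction with the distance to $\{\psi=i\}$ gives an upper barrier at the outer boundary.

Thus $u$ is bounded, and so is $\nabla u$ on $\partial\Omega_i$. Lemma \ref{grad} with $\eta=1$ on $\bar\Omega_i$ bounds $\nabla u$ everywhere. The H\"older gradient estimate and Schauder theory complete the continuity argument.
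\end{proof}

Fix $\varepsilon_i$ as in Lemma \ref{reg} with $\varepsilon_i(1+\|\underline f_i\|_{C^1})\leq1/i$. Let $u_i$ be the solution and $f_i=\underline f_i+u_i/\varepsilon_i$. By Lemmas \ref{grad} and \ref{reg}, the functions $W_i=\varepsilon_i\sqrt{1+|\nabla f_i|^2}$ are uniformly bounded on bounded sets, up to the inner boundary. Hence a subsequence of the $u_i$ converges locally uniformly to a locally Lipschitz function $u$ on $\bar\Omega$, with $u\geq\psi$ and $u=0$ on $\partial E_0$. We extend $u$ into $E_0$ as minus the distance to $\partial E_0$.

\section{The limit of the translating graphs}\label{s2}

The following regularity statement is known; compare \cite{E,Mo,HW}.

\begin{Lemma}\label{holder}
Let $n\leq6$. Smooth graphs over an open subset of $M$ with uniformly bounded mean curvature satisfy uniform interior $C^{1,\alpha}$ estimates as boundaries of their epigraphs. Their normals, viewed as $z$-independent vector fields, are uniformly locally H\"older continuous.
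\end{Lemma}

\begin{proof}
The normal field has bounded divergence, so the epigraphs almost minimise perimeter. The same holds for any limit of them. A tangent cone of such a limit is an area minimising boundary in $\R^{n+2}$ with $\nu_z\leq0$, and it is smooth off the vertex because $n+2\leq8$. On its link, $\Delta\nu_z+|\mathrm{II}|^2\nu_z=0$. Either $\nu_z\equiv0$, and the cone is a cylinder and hence smooth; or $\nu_z<0$, and integration gives $\mathrm{II}=0$. All limits are therefore regular, and the regularity theorem for almost minimisers \cite{T} gives uniform $C^{1,\alpha}$ estimates.

The vertical translates of an epigraph are nested. Two nested sets with such estimates have normals differing by at most $C\delta^{\alpha/(1+\alpha)}$ at boundary points a distance $\delta$ apart.
\end{proof}

\textbf{Adapted sets.} Let $\bar\nu$ be a continuous unit vector field on $\tilde\Omega$. Call a $C^1$ path $\gamma$ \emph{descending} if $\langle\gamma',\bar\nu\rangle<0$, and an open set \emph{adapted} if no descending path leaves it.

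Suppose that no descending path leaves a set $S$. At each boundary point, $S$ then satisfies interior and exterior cone conditions, with cones that open up to half-spaces at small scales. So $\partial S$ is a $C^1$ hypersurface with outer normal $\bar\nu$, and $\Int S$ is adapted and has the same boundary. Conversely, an open set with $C^1$ boundary and outer normal $\bar\nu$ is adapted. In a small coordinate box, whose size depends only on $\bar\nu$, every adapted set is a subgraph. The graphs are uniformly $C^{1,\alpha}$ if $\bar\nu$ is $C^{0,\alpha}$.

\begin{Proposition}\label{limit}
Let $n\leq6$, assume (c), and put $U(x,z)=u(x)$ for the function $u$ of Section \ref{s1}. There is a locally H\"older continuous, $z$-independent unit field $\bar\nu$ on $\tilde\Omega$ such that
\begin{equation}\label{calib}
\dv\bar\nu+P_{\bar\nu}=|\bar\nabla U|
\end{equation}
in the sense of distributions. Each set $\{U<t\}$ is adapted, and every point of $\tilde\Omega$ lies on the boundary of an adapted set.
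\end{Proposition}

\begin{proof}
Let $U_i=\varepsilon_i(f_i-z)$. Then $U_i\to U$ locally uniformly and $|\bar\nabla U_i|=W_i$. The field $\bar\nu_i=\bar\nabla U_i/W_i$ is normal to the translates of the graph of $f_i$, and
\[
\dv\bar\nu_i+P_{\bar\nu_i}=W_i-1/i .
\]
By Lemma \ref{holder}, after passing to a subsequence, $\bar\nu_i\to\bar\nu$ locally uniformly with $\bar\nu$ H\"older continuous.

We identify the limit of $W_i$ as for calibrated solutions of inverse mean curvature flow \cite{HI,X}. The functions $W_i=\langle\bar\nu_i,\bar\nabla U_i\rangle$ converge weakly to $\langle\bar\nu,\bar\nabla U\rangle\leq|\bar\nabla U|$. By lower semicontinuity their weak limit is also at least $|\bar\nabla U|$. This proves \eqref{calib}.

A compact path that is descending for $\bar\nu$ is descending for $\bar\nu_i$ when $i$ is large. So $U$ is nonincreasing along it, and $\{U<t\}$ is adapted. Finally, given $X\in\tilde\Omega$, the sets $\{U_i<U_i(X)\}$ subconverge in $C^1$ to an adapted set with $X$ on its boundary.
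\end{proof}

\section{Variational formulation and the leaves of a weak solution}\label{s3}

For a set $F$ of locally finite perimeter and a compact set $A\subset\tilde\Omega$, let
\[
\J^A(F)=|\partial^*F\cap A|-\int_{F\cap A}\bigl(|\bar\nabla U|-P_{\bar\nu}\bigr).
\]
A set \emph{minimises} $\J$ in an open region if no compactly supported change in that region lowers $\J$. The following is \cite[Definition 15]{Mo}. As in the existence proof there, the conditions on $\bar\nu$ are imposed on the open exterior.

\begin{Definition}\label{def}
Let $u\in C^{0,1}_{\mathrm{loc}}(M)$ and $U(x,z)=u(x)$. Let $\bar\nu$ be a locally H\"older continuous, $z$-independent unit vector field on $\tilde\Omega$. The pair $(u,\bar\nu)$ is a \emph{weak solution} of $(**)$ with initial condition $E_0$ if:
\begin{enumerate}
\item[(i)] $u<0$ in $E_0$, $u=0$ on $\partial E_0$, $u\geq0$ in $\Omega$, and $u\to\infty$ at infinity;
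\item[(ii)] for each $t>0$, the set $\{U<t\}$ minimises $\J$ in $\tilde\Omega$ and has $C^1$ boundary with outer normal $\bar\nu$;
\item[(iii)] for each $t\geq0$, every point of the jump region $\tilde{\mathcal K}_t=\Int\{U=t\}\subset\tilde\Omega$ lies on the boundary of a set that minimises $\J$ in $\tilde{\mathcal K}_t$ and has $C^{1,\alpha}$ boundary there with outer normal $\bar\nu$.
\end{enumerate}
\end{Definition}

For the rest of this section $(u,\bar\nu)$ is an arbitrary weak solution, in any dimension. By (ii), $U$ is nonincreasing along descending paths. We use two basic facts from \cite[Lemmas 16 and 18]{Mo}, which go back to \cite{HI}. First, with $b=|\nabla u|-P_{\bar\nu}$,
\begin{equation}\label{var}
\int|\nabla u|+ub\leq\int|\nabla u'|+u'b
\end{equation}
for every locally Lipschitz $u'\geq0$ that differs from $u$ only on a compact subset of $\Omega$, the integrals being taken over that subset. Second, $\theta^+=|\nabla u|$ almost everywhere on almost every level set.

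Call $t>0$ a \emph{regular time} if $\{u=t\}$ has no interior points and, at $\mathcal H^n$-almost every point of this set, $u$ is differentiable and $\theta^+=|\nabla u|>0$. By the second fact and the co-area formula, almost every $t$ is regular.

\medskip
\textbf{Leaves.} A \emph{leaf region at time $t\geq0$} is an adapted set $\tilde E\subset\tilde\Omega$ with $\{U<t\}\subset\tilde E\subset\{U\leq t\}$. Its boundary is a \emph{leaf}. At a fixed time, this class is closed under vertical translations, unions, and interiors of intersections. We shall use the following observation.
\begin{itemize}
\item[(T)] Two smooth MOTS with normal $\bar\nu$, written as graphs over the same connected domain, are disjoint or equal.
\end{itemize}
Indeed, the difference of the two graph functions solves a linear elliptic equation, and its gradient vanishes at each of its zeros. So Hopf's boundary point lemma applies.

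\begin{Lemma}\label{leaves}
Each point of $\{U=t\}\cap\tilde\Omega$ lies on a leaf at time $t$. Every leaf region $\tilde E$ minimises $\J$ in $\tilde\Omega$. Its boundary is locally a $W^{2,p}$ graph for all $p<\infty$, and in any coordinate box
\[
0\leq\theta^+\leq\operatorname*{ess\,sup}_{\tilde E}|\bar\nabla U| .
\]
\end{Lemma}

\begin{proof}
Let $\tilde E_-=\{U<t\}$ and $\tilde E_+=\Int\{U\leq t\}$, both taken in $\tilde\Omega$. They are leaf regions, and $\tilde{\mathcal K}_t$ is the open set between their boundaries. If $X\in\tilde{\mathcal K}_t$, take the union of the set given by (iii) with the closure of $\tilde E_-$. No descending path leaves this union, so its interior is a leaf region with $X$ on its boundary. This proves the first claim.

By the first variation and Schauder theory, the hypersurfaces in (iii) are smooth MOTS with uniform local estimates. By (T) and the Harnack inequality, the difference $\xi$ of two nearby ones satisfies $|\nabla\xi|\leq C|\xi|$, as for minimal foliations \cite{So}. Hence $\bar\nu$ is locally Lipschitz in $\tilde{\mathcal K}_t$, and $\dv\bar\nu=-P_{\bar\nu}$ there. It follows that
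\begin{equation}\label{gg}
\int\langle\bar\nu,D\beta\rangle=\int P_{\bar\nu}\,\beta
\end{equation}
for every bounded $BV$ function $\beta$ that has compact support in $\tilde\Omega$ and vanishes outside $\tilde{\mathcal K}_t$. To justify this at $\partial\tilde{\mathcal K}_t$, localise to a box with coordinates $(y,h)$ in which $\tilde E_\pm=\{h<f_\pm(y)\}$. Multiply $\beta$ by the indicator of $\{f_-+\delta<h<f_+-\delta\}$ and let $\delta\to0$. The total variations stay bounded and $\bar\nu$ is continuous, so \eqref{gg} passes to the limit.

Now let $F$ be a competitor for $\tilde E$. The set $\tilde E_+$ minimises $\J$, being a limit of the minimisers $\{U<t'\}$. The set $\tilde E_-$ minimises $\J$ if $t>0$, and is empty if $t=0$. By submodularity of perimeter, replacing $F$ by $(F\cup\tilde E_-)\cap\tilde E_+$ does not increase $\J$. After this replacement, \eqref{gg} with $\beta=1_F-1_{\tilde E}$ gives
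\begin{equation}\label{gain}
\J(F)-\J(\tilde E)=\int_{\partial^*F}\bigl(1-\langle\bar\nu,\nu_F\rangle\bigr)\geq0 .
\end{equation}
Outward and inward variations now give the two bounds on $\theta^+$, and $W^{2,p}$ regularity follows.
\end{proof}

\begin{Lemma}\label{touch}
Let $Z\subset\{U=t\}\cap\tilde\Omega$ be compact and nonempty.
\begin{enumerate}
\item[(i)] Some leaf region at time $t$ contains $Z$ in its closure, and its boundary meets $Z$.
\item[(ii)] Some leaf region at time $t$ is disjoint from $Z$, and its boundary meets $Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $Y\in Z$ let $\tilde E(Y)$ be the smallest leaf region at time $t$ whose closure contains $Y$. By Lemma \ref{leaves}, $Y\in\partial\tilde E(Y)$. The closure of $\tilde E=\bigcup_{Y\in Z}\tilde E(Y)$ contains $Z$.

Suppose that $Z\subset\tilde E$. Then finitely many of the $\tilde E(Y_j)$ cover $Z$. Choose $\tilde E(Y_j)$ maximal among them under inclusion, and choose $i$ with $Y_j\in\tilde E(Y_i)$. Then $\tilde E(Y_j)\subset\tilde E(Y_i)$, so these sets are equal. Thus $Y_j\in\tilde E(Y_j)$, a contradiction. This proves (i). Part (ii) follows by the same argument applied to complements.
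\end{proof}

A boundary point $X$ of a closed set $\tilde D\subset M\times\R$ is a \emph{trapped point} if, near $X$, the set $\tilde D$ contains a smooth domain whose boundary passes through $X$ with $\theta^+(X)<0$.

\begin{Lemma}[Barrier principle]\label{barrier}
If $\tilde D\subset\tilde\Omega$ is compact and nonempty, then $U|_{\tilde D}$ attains its maximum at a boundary point of $\tilde D$ that is not a trapped point.
\end{Lemma}

\begin{proof}
Let $t=\max_{\tilde D}U$ and apply Lemma \ref{touch}(i) to $\tilde D\cap\{U=t\}$. We obtain a leaf that $\tilde D$ touches from the inside at a point where $U=t$. The leaf has $\theta^+\geq0$, so by the maximum principle this is not a trapped point.
\end{proof}

\begin{Lemma}[Viscosity property]\label{visc}
Let $\phi$ be $C^2$ near $x\in\Omega$, with $\nabla\phi(x)\neq0$. If $u-\phi$ has a local minimum at $x$, then $\theta^+[\phi]\leq|\nabla\phi|$ at $x$. If it has a local maximum, then $\theta^+[\phi]\geq|\nabla\phi|$ at $x$.
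\end{Lemma}

\begin{proof}
We may assume that the extremum is strict and equals zero. Let $N=\nabla\phi/|\nabla\phi|$. Since $U$ is monotone along descending paths, $\bar\nu=(N,0)$ over $x$.

At a minimum, let $\eta=(\phi+\delta-u)_+$ near $x$, extended by zero. Taking $u'=u+\eta$ in \eqref{var} gives
\[
\int\eta\dv N\leq\int_{\{\eta>0\}}|\nabla u|-|\nabla\phi|\leq\int\eta\bigl(|\nabla u|-P_{\bar\nu}\bigr).
\]
Taking $u'=u+\eta^2/2$ gives $\int\eta(|\nabla u|-|\nabla\phi|)\leq\frac12\int\eta^2b\leq C\delta\int\eta$. Add the two inequalities, divide by $\int\eta$, and let $\delta\to0$.

At a maximum we have $u(x)>0$, because $\phi\geq u\geq0$ and $\nabla\phi(x)\neq0$. Let $\eta=(u-\phi+\delta)_+$ near $x$. Taking $u'=u-\eta$ gives
\[
\int\eta(\dv N+P_{\bar\nu})\geq\int\eta|\nabla u|\geq\int\eta\langle N,\nabla\phi+\nabla\eta\rangle=\int\eta|\nabla\phi|-\frac12\int\eta^2\dv N,
\]
and we conclude in the same way.
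\end{proof}

\section{Existence of weak solutions}\label{s4}

\begin{proof}[Proof of Theorem \ref{exist}]
(c)$\Rightarrow$(a). Take $(u,\bar\nu)$ from Proposition \ref{limit}. By \eqref{calib} and the divergence theorem, \eqref{gain} holds for every adapted set $\tilde E$ and every competitor $F$. So all adapted sets minimise $\J$, and Definition \ref{def} is satisfied.

(a)$\Rightarrow$(b). This is immediate from Lemma \ref{barrier}.

(b)$\Rightarrow$(c). We use the capillarity regularisation of Schoen and Yau \cite{SY}. Limits of translated solutions of that problem are studied in \cite{Z}. Suppose that (c) fails for $A$ and $\lambda$, and let $A'\subset\Omega$ be a compact neighbourhood of $A$. Doubling a large domain, we regard a neighbourhood of $A'$ as part of a closed connected initial data set $(\hat M,g,K)$.

Fix a small $r>0$. The hemispheres $h_x=\sqrt{r^2-\operatorname{dist}(x,\cdot)^2}$ satisfy $\N[h_x]\geq-C$. Choose a smooth $\chi\geq0$ with $\chi=0$ on $A$ and $n\chi\geq C$ on $B_r(x)$ for every $x\notin A'$. Let $\hat\N$ be Jang's operator for $K+\chi g$. Then $\hat\N\geq\N+n\chi$, with equality on $A$. For $\tau>0$, the equation
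\[
\hat\N[f_\tau]=\tau f_\tau\qquad\text{on }\hat M
\]
has a smooth solution by the continuity method, since the maximum principle bounds $\tau|f_\tau|+\tau|\nabla f_\tau|$ independently of $\tau$; see \cite{SY}. By the choice of $A$ and $\lambda$, we have $\min f_\tau\leq-\lambda/\tau$.

We claim that $f_\tau\geq0$ outside $A'$. For $x\notin A'$, the function $f_\tau-h_x$ attains its minimum over $\bar B_r(x)$ at an interior point $x'$, because $h_x$ has infinite slope at the boundary. At $x'$ we have $\tau f_\tau\geq\N[h_x]+n\chi\geq0$. Hence $f_\tau(x)\geq f_\tau(x')+h_x(x)-h_x(x')\geq0$.

Since $\hat M$ has finite volume, we can choose heights $z_\tau\in(-\lambda/\tau,-\lambda/2\tau)$ for which the volume of $\{|f_\tau-z_\tau|<\tau^{-1/2}\}$ tends to zero. Each graph of $f_\tau-z_\tau$ meets height zero. By Lemma \ref{holder} and Schauder estimates, a subsequence of the epigraphs converges locally smoothly to a cylinder $D\times\R$. Here $D\neq\emptyset$, $\bar D\subset A'$, and $\theta^+\leq-\lambda/2$ on $\partial D$. This proves the last assertion of the theorem.

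For small $\tau$ in the subsequence, the graph of $f_\tau$ below height $z_\tau+1$ lies over $A'$ and has $\theta^+\leq\tau f_\tau<0$. Between the heights $z_\tau-1$ and $z_\tau+1$ it is as close to $\partial D\times\R$ in $C^2$ as we please. Interpolate from the graph to the cylinder between $z_\tau-1$ and $z_\tau$, keeping $\theta^+<0$. Then reflect across $z=z_\tau+1$, which preserves $\theta^+$. The result bounds a set $\tilde D\subset\subset\tilde\Omega$ that violates (b).
\end{proof}

\section{Geometric structure of jump regions}\label{s5}

Let $w$ solve Jang's equation on an open set $D$. We say that $w$ \emph{blows up regularly} at $x\in\partial D$ if the following holds near $x$. The boundary $\partial D$ is a smooth MOTS, with $D=\{r<0\}$ in Fermi coordinates $(y,r)$. Moreover $w\to+\infty$ at $\partial D$, and at large heights the graph of $w$ has the form
\[
r=\rho(y,z),\qquad\rho_z>0,\qquad\rho\to0\text{ with all derivatives as }z\to\infty .
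\]
The next lemma adapts the blow-up analysis of \cite{SY} to weak solutions.

\begin{Lemma}\label{struct}
Let $(u,\bar\nu)$ be a weak solution, and let $N\subset\Omega$ be an open set on which $u\geq s$.
\begin{enumerate}
\item[(i)] Over $N$, the leaves at time $s$ are smooth MOTS. If $x\in N$, $u(x)=s$ and $\nu_z(x)=0$, then there is a MOTS $\Sigma_x\ni x$ such that every leaf through $(x,z)$ agrees with $\Sigma_x\times\R$ near that point.
\item[(ii)] Let $D$ be a component of $\{\nu_z<0\}$ that meets $\{u=s\}$. Then $u=s$ on $D$, and Jang's equation has a solution $w$ on $D$ such that every adapted set meets $D\times\R$ in $\{z>w+c\}$ for some $c\in[-\infty,\infty]$.
\item[(iii)] At each $x\in\partial D\cap N$, either $w$ blows up regularly, or $w\to-\infty$ and $D$ lies locally on the outer side of $\Sigma_x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Over $N$ we have $U=s$ inside any leaf region at time $s$. So $\theta^+=0$ by Lemma \ref{leaves}, and the leaves are smooth with uniform local estimates. If $\nu_z(x)=0$, write a leaf near $(x,z)$ as $h=f(y,z)$. Applying (T) to its vertical translates shows that $f_z$ does not change sign. It solves the linearised equation and vanishes at a point, so it vanishes identically. By (T) the leaf is locally unique.

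(ii) Over $D$, every horizontal direction becomes descending after adding a large multiple of $\partial_z$. So $u$ is constant on $D$, and adapted sets are epigraphs there. The gradient of the graph function is $\nu/|\nu_z|$, which is locally bounded. Since $D$ is connected, the function is either finite everywhere or identically $\pm\infty$, and in the first case it is determined up to a constant. By Lemma \ref{leaves} there is a leaf region $\tilde G$ for which it is finite. We call it $w$; it solves Jang's equation because $D\times\R\subset\tilde{\mathcal K}_s$.

(iii) We have $u(x)=s$ and $\nu_z(x)=0$. Let $x_j\to x$ with $x_j\in D$, and put $z_j=w(x_j)$. Then $|z_j|\to\infty$. Otherwise, by (i), $\partial\tilde G$ would be vertical at $(x_j,z_j)$ for infinitely many $j$. In a fixed box around $(x,0)$, the sets $\tilde G-z_j\partial_z$ converge to the inner side of $\Sigma_x\times\R$.

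If $z_j\to+\infty$, then for each $x'\in D$ the point $(x',0)$ eventually lies in these sets. So $D$ is locally on the inner side of $\Sigma_x$. If $z_j\to-\infty$, then $D$ is locally on the outer side, for the same reason. Only one of the two cases can occur at $x$.

In the first case, $\partial\tilde G$ is a graph $r=\rho(y,z)$ over $\Sigma_x\times\R$ near each height $z_j$. By (i), $\nu_z$ has no zero on these pieces, so they lie over $D$. Since $\tilde G$ is an epigraph over $D$, at intermediate heights $\partial\tilde G$ is also such a graph, lying between these pieces. By (i) again, $\rho_z>0$ on the whole sheet. Thus $\rho$ increases to $0$, and the convergence is smooth.
\end{proof}

\textbf{Closing up a blow-up.} We next turn a Jang graph into a compact barrier. The difficult case is a closed MOTS whose stability operator has principal eigenvalue zero. For strictly stable MOTS the blow-up rate is known \cite{Me,Y}, but here no rate is available. We use the following estimate in its place.

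Let $\Gamma$ be a MOTS, and let $L$ be its stability operator, that is, the linearisation of $\theta^+$ under outward normal variations. For a hypersurface $r=\rho(y,z)$, write $p=\rho_z$ and let $\nabla$ denote differentiation along $\Gamma$. A direct computation shows that $-\theta^+$ is a positive multiple of
\begin{equation}\label{Q}
Q[\rho]=\rho_{zz}+R\bigl(y,\rho,\nabla\rho,\nabla^2\rho,p^2,p\nabla p\bigr),
\end{equation}
where $R$ is smooth. The linearisation of $Q$ at $\rho=0$ is $\partial_z^2-L$. If $\Gamma$ is closed and connected, then $L$ has a real principal eigenvalue $\lambda_1$, with positive eigenfunctions $\varphi$ for $L$ and $\varphi^*$ for its adjoint \cite{AMS}.

\begin{Lemma}\label{osc}
Let $\Gamma$ be closed and connected with $\lambda_1=0$. Suppose that, for large $z$, we have $Q[\rho]=0$ and $p>0$, and that $\rho\to0$ with all derivatives. Put $q=p_z/p$, fix $y_0\in\Gamma$, and let $\bar p=p(y_0,\cdot)$ and $\bar q=q(y_0,\cdot)$. Then, for large $z$,
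\[
p\leq C\bar p,\qquad|\nabla p|\leq Cp,\qquad|q-\bar q|\leq C\bar p .
\]
\end{Lemma}

\begin{proof}
The function $p$ is a positive solution of the linearised equation. By the Harnack and Schauder estimates, $p$ is comparable with $\bar p$, and every derivative of $p$ is $O(p)$.

We first show that $q\to0$ with all derivatives. Any limit $p_\infty$ of the functions $p(y,z_i+z)/\bar p(z_i)$, with $z_i\to\infty$, is a positive solution of $\partial_z^2p_\infty=Lp_\infty$ on $\Gamma\times\R$. The mean $\int_\Gamma p_\infty\varphi^*$ is affine in $z$ and positive, hence constant. Let $c=\inf p_\infty/\varphi$. Then $p_\infty-c\varphi$ is a nonnegative solution with constant mean. If that mean were positive, the Harnack inequality would contradict the choice of $c$. So $p_\infty=c\varphi$, which proves the claim.

Differentiating \eqref{Q} once and twice in $z$ gives
\[
(\partial_z^2+\mathcal A)p=O(p^2),\qquad(\partial_z^2+\mathcal A)p_z=O(p^2).
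\]
Here $\mathcal A$ is the elliptic operator on $\Gamma$ obtained by linearising $R$ in $(\rho,\nabla\rho,\nabla^2\rho)$. Its coefficients have $z$-derivatives of size $O(p)$. Substituting $p_z=qp$ we find
\[
q_{zz}+2qq_z+\mathcal Bq=O(\bar p),
\]
where $\mathcal B$ is uniformly elliptic on $\Gamma$, has coefficients bounded in $C^1$, and has no term of order zero. The function $e(y,y',z)=q(y,z)-q(y',z)$ therefore satisfies
\begin{equation}\label{two}
e_{zz}+\mathcal B_ye+\mathcal B_{y'}e+2q(y,z)e_z+2q_z(y',z)e=O(\bar p).
\end{equation}

Suppose that $X(z)=\max|e(\cdot,\cdot,z)|/\bar p(z)$ is unbounded. Since $\bar p'/\bar p\to0$, the function $X$ grows more slowly than any exponential. So $X(z)\exp(-z/i)$ attains its maximum at some $z_i$. We have $X(z_i)\to\infty$, $z_i\to\infty$, and $X(z_i+z)\leq X(z_i)\exp(z/i)$. The functions
\[
e_i(y,y',z)=\frac{e(y,y',z_i+z)}{X(z_i)\,\bar p(z_i)}
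\]
thus satisfy $|e_i|\leq1+o(1)$ on compact sets, and $\max e_i(\cdot,\cdot,0)=1$. By \eqref{two}, they subconverge to a solution of a homogeneous elliptic equation on $\Gamma\times\Gamma\times\R$ with no term of order zero. The limit attains its maximum $1$, so it is constant. But it vanishes for $y=y'$, a contradiction.
\end{proof}

\begin{Proposition}\label{close}
Let $w$ solve Jang's equation on a precompact connected open set $D\subset M$. Let $\C\subset M$ be closed with $D\not\subset\C$, and suppose that $w$ blows up regularly at every point of $\partial D\cap\C$. Then for each $x_*\in D\cap\C$ there is a compact set $\tilde D\subset\C\times\R$ that meets $\{x_*\}\times\R$ and all of whose boundary points over $\Int\C$ are trapped points.
\end{Proposition}

\begin{proof}
The points of regular blow-up form a smooth MOTS, and finitely many of its components meet $\C$. For each such component let $\Gamma$ be the component itself if it is compact, and a compact neighbourhood in it of its intersection with $\C$ otherwise. Choose disjoint thin Fermi tubes around these sets $\Gamma$. For large $z_0$ they contain $\C\cap\{w\geq z_0\}$, and the graph of $w$ in them is $r=\rho(y,z)$ for $z\geq z_0$. We increase $z_0$ below as needed.

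\emph{Step 1: the caps.} For a sequence of $\delta\to0$ we construct functions $\rho_\delta$ on $\Gamma\times[z_0,\infty)$ with the following properties.
\begin{itemize}
\item $\rho_\delta\to\rho$ smoothly on compact sets, and $\rho(\cdot,z_0+4)-o(1)\leq\rho_\delta\leq o(1)$ uniformly for $z\geq z_0+4$.
\item $\rho_\delta$ is independent of $z$ for large $z$.
\item Every point of the graph of $\rho_\delta$ is a trapped point of $\{r\leq\rho_\delta\}$.
\end{itemize}

Suppose first that $L\zeta>0$ on $\Gamma$ for some function $\zeta$. This holds with $\zeta=\pm\varphi$ if the component is compact and $\lambda_1\neq0$. If the component is not compact, it holds with $\zeta=-e^{\alpha\phi}$, where $\phi$ has no critical points on $\Gamma$ and $\alpha$ is large. For large $z_0$ and small $\delta$ we then have $Q[\rho-\delta\zeta]\geq c\delta>0$. Put $\rho_\delta=\chi(z-z_\delta)\rho-\delta\zeta$, where $\chi$ is a fixed cutoff decreasing from $1$ to $0$. If $z_\delta$ is large enough, then $Q[\rho_\delta]>0$ everywhere.

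In the remaining case $\Gamma$ is closed and $\lambda_1=0$. In the notation of Lemma \ref{osc}, put
\[
\kappa(z)=\bar p(z)^{-2}\exp\Bigl(-C_1\int_{z_0}^z\bar p\Bigr),\qquad m=1-\delta\kappa .
\]
Since $\bar p\to0$ and $\int^\infty\bar p=-\rho(y_0,z_0)<\infty$, we have $\kappa\to\infty$. Choose $\delta$ so that $1/\delta$ is a regular value of $\kappa$. Then $m$ has a first zero $z^*$, and $m'(z^*)<0$. The solution of $S'=\sqrt{m(S)}$, $S(z_0)=z_0$, reaches $z^*$ at a finite height. Up to that height let $\rho_\delta(y,z)=\rho(y,S(z))$. From $Q[\rho]=0$, \eqref{Q} and Lemma \ref{osc} we get, with the right side evaluated at $S(z)$,
\begin{align*}
Q[\rho_\delta]&=-(1-m)p_z+\tfrac12m'p+O\bigl((1-m)p^2\bigr)\\
&=\delta\kappa\,p\,\bigl(\bar q-q+\tfrac12C_1\bar p+O(\bar p)\bigr).
\end{align*}
This is positive if $C_1$ is large, independently of $\delta$.

Beyond that height let $\rho_\delta=\rho(\cdot,z^*)$. On this cylinder $Q$ is obtained from its value at the junction by removing the negative term $\frac12m'p$, so it is again positive. At the junction itself, $S$ continues smoothly by reflection, with values at most $z^*$. The corresponding smooth hypersurface lies in $\{r\leq\rho_\delta\}$, so the junction points are trapped points too.

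\emph{Step 2: the core.} The critical points of $w$ in $\C$ lie in a compact subset of $D$. Choose a connected open set $O\subset\subset D$ containing them, and also containing a point outside $\C$. After a small compactly supported perturbation, $w$ has finitely many critical points in $O$ and still none in $\C\backslash O$. A diffeomorphism supported in $O$ moves them all into $O\backslash\C$. We obtain a function $\phi$ without critical points in $D\cap\C$, equal to $w$ outside a compact subset of $D$. Take $z_0$ larger than $w(x_*)$, and larger than $w$ and $\phi$ on that subset.

Let $f=e^{-\alpha(z_0+2)}-e^{-\alpha\phi}$. For large $\alpha$, the linearisation of $\N$ at $w$ is negative on $f$ over the compact set $\C\cap\{w\leq z_0+3\}$. Fix $\delta_0>0$ so small that $w_*=w+\delta_0f$ satisfies $\N[w_*]<0$ there. Note that $w_*<w$ on $\{w=z_0+1\}$ and $w_*>w$ on $\{w=z_0+3\}$.

\emph{Step 3: assembly.} Over $\C\cap\{z_0+1\leq w\leq z_0+3\}$ the caps are graphs of functions $w_\delta\to w$. Fix $\delta$ so small that the last two inequalities hold with $w_\delta$ on the right in place of $w$. Define a closed subset of $\C\times\R$ as
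\begin{align*}
&\{z\geq w_*\}&&\text{over }\{w\leq z_0+1\},\\
&\{z\geq\min(w_*,w_\delta)\}&&\text{over }\{z_0+1\leq w\leq z_0+3\},\\
&\{r\leq\rho_\delta\}&&\text{over the part }r\geq\rho(y,z_0+3)\text{ of the tubes}.
\end{align*}
These pieces fit together, and every boundary point over $\Int\C$ is a trapped point. Above some height $z_1$ the set is a vertical cylinder. Let $\tilde D$ be the union of its part below $z_1+1$ with the reflection of that part across $z=z_1+1$.
\end{proof}

\section{Uniqueness of weak solutions}\label{s6}

Let $(u,\bar\nu)$ and $(v,\bar\mu)$ be as in Theorem \ref{unique}. For $t>0$ define
\[
T(t)=\min\{u(x):v(x)\geq t\}.
\]
The minimum exists because $u$ is proper. The function $T$ is nonnegative and nondecreasing.

We first show that $u$ cannot jump across $v$. For prescribed mean curvature, a statement of this kind follows from the divergence theorem, as in Giusti's study of extremal domains \cite{G}. Here Proposition \ref{close} takes its place.

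\begin{Proposition}\label{strict}
$T$ is strictly increasing.
\end{Proposition}

\begin{proof}
Suppose that $T=s$ on $[t_1,t_2]$, where $0<t_1<t_2$. Then $u\geq s$ on $N=\{v>t_1\}$, and $u=s$ at some point where $v\geq t_2$. Choose a time $t\in(t_1,t_2)$ that is regular for $v$, and put
\[
\C=\{v\geq t\},\qquad Z=\{x\in\C:u(x)=s,\ \nu_z(x)=0\}.
\]
The set $Z$ is compact. We claim that there is a component $D$ of $\{\nu_z\neq0\}$, containing a point $x_*$ with $u(x_*)=s$ and $v(x_*)>t$, such that the function $w$ of Lemma \ref{struct} blows up regularly along $\partial D\cap\C$. Here we reflect $z$, if necessary, so that $\nu_z<0$ on $D$. Note that $\partial D\cap\C\subset Z$. If $Z$ is empty, the claim is therefore clear.

Otherwise, Lemma \ref{touch}(ii) gives a leaf region $\tilde E$ of $u$ at time $s$ that is disjoint from $Z\times\{0\}$, and a point $x\in Z$ with $(x,0)\in\partial\tilde E$. Near $(x,0)$, the set $\tilde E$ is the inner side of $\Sigma_x\times\R$. Suppose that $v\leq t$ on this side. Then $v(x)=t$, and the MOTS $\Sigma_x$ touches $\{v=t\}$ from the inside. The latter has $\theta^+\geq0$, so by the strong maximum principle the two agree near $x$. This is impossible at a regular time.

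Hence $\tilde E$ contains a point $(x_*,0)$ with $v(x_*)>t$. We have $u(x_*)=s$ and $x_*\notin Z$, so $x_*$ lies in a component $D$ of $\{\nu_z\neq0\}$. Over $D$, the set $\tilde E$ is $\{z>w+c\}$ with $c<\infty$.

Suppose that $w\to-\infty$ at some $x'\in\partial D\cap\C$. Then $\tilde E$ contains $(y,0)$ for all $y\in D$ near $x'$. Since $(x',0)\notin\tilde E$, this point lies on $\partial\tilde E$, and near it $\tilde E$ is the inner side of $\Sigma_{x'}\times\R$. But by Lemma \ref{struct}(iii) the points $y$ lie on the outer side. This contradiction proves the claim.

If $D\subset\C$, then $D$ is a well in $\Omega$, which we have excluded. If $D\not\subset\C$, Proposition \ref{close} gives a compact set $\tilde D\subset\C\times\R$. The maximum of $v$ on $\tilde D$ is at least $v(x_*)>t$, so it is attained only over $\Int\C$. All boundary points of $\tilde D$ there are trapped points. This contradicts Lemma \ref{barrier} for $(v,\bar\mu)$.
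\end{proof}

To compare the speeds of the two flows we need a form of the strong maximum principle.

\begin{Lemma}\label{contact}
Let $(y,h)\in B\times(-h_0,h_0)$ be coordinates on a region of $\Omega$, where $B\subset\R^n$ is a ball. Let $f\in W^{2,p}(B)$, $p>n$, and suppose that its graph has $\theta^+\geq0$ with respect to the upward normal. Assume that $u>s$ above the graph, and that $u\geq s-\beta(f(y)-h)^2$ on and below it, for some $\beta>0$. Then $S=\{y:u(y,f(y))=s\}$ is empty or has positive measure.
\end{Lemma}

\begin{proof}
Suppose that $S$ is a null set and $0\in S$. The null mean curvature of graphs is a smooth map $\theta:W^{2,p}(B)\to L^p(B)$. Let $\mathcal L$ be its linearisation at $f$. Replace $B$ by a small ball centred at $0$. Then $\mathcal L$ is invertible under Dirichlet conditions, and the solution of $\mathcal L\xi_0=0$ with boundary value $1$ satisfies $\frac23<\xi_0<\frac32$.

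Let $\Lambda$ be a large constant. There is a function $\xi\in W^{2,p}(B)$ with
\[
\xi=2\text{ on }\partial B,\qquad\xi(0)<-\tfrac32,\qquad|\xi|<3,\qquad\mathcal L\xi=\Lambda\text{ near }S .
\]
To find it, start with a smooth function having the first three properties. Change its image under $\mathcal L$ to $\Lambda$ on a neighbourhood of $S$ of small measure, and solve the Dirichlet problem. The resulting change in the function is small in $W^{2,p}$.

For small $\delta>0$, mollify $\theta[f]+\delta\mathcal L\xi$ to obtain a smooth $k_\delta$ within $\delta^2$ of it in $L^p$. We can arrange that $k_\delta\geq\Lambda\delta$ on a fixed neighbourhood $O$ of $S$ in $\bar B$. For $\sigma\in[-1,6]$, the implicit function theorem gives solutions of $\theta[f_\sigma]=k_\delta$ with $f_\sigma=f+\delta(2+\sigma)$ on $\partial B$. They are smooth in the interior, and in $C^1(\bar B)$ we have
\[
f_\sigma=f+\delta(\xi+\sigma\xi_0)+o(\delta),\qquad\partial_\sigma f_\sigma=\delta\xi_0+o(\delta).
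\]
Their graphs foliate a compact region $G$. We regard $\sigma$ as a function on $G$. It satisfies $0<|\nabla\sigma|\leq C/\delta$, with $C$ independent of $\Lambda$.

For small $\delta$ we have $u>s$ on the compact set $G'$ consisting of the top of $G$, its lateral boundary, and its part over $\bar B\backslash O$. On the bottom of $G$ we have $u\geq s-25\beta\delta^2$. The point $(0,f(0))$ lies in $G$, and there $u=s$ and $\sigma>0$. Choose a smooth function $\chi$ with
\[
\chi(0)=0,\quad0<\chi'\leq50\beta\delta^2,\quad\chi(-1)\leq-25\beta\delta^2,\quad\chi(6)\leq\min_{G'}(u-s).
\]
Then $u-s-\chi(\sigma)$ has a negative minimum at an interior point of $G$ over $O$. By Lemma \ref{visc},
\[
\Lambda\delta\leq k_\delta\leq\chi'|\nabla\sigma|\leq50C\beta\delta
\]
at that point. This is false when $\Lambda>50C\beta$.
\end{proof}

\begin{Proposition}\label{speed}
If $t$ is a regular time for $v$ and $T$ is differentiable at $t$, then $T'(t)\geq1$.
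\end{Proposition}

\begin{proof}
Suppose that $T'(t)<\kappa'<\kappa<1$, and put $s=T(t)$. Choose $\sigma\in(0,t)$ so that $T(t')\geq s+\kappa'(t'-t)$ for $t'\in[t-\sigma,t]$. By Proposition \ref{strict}, $u\leq s$ implies $v\leq t$. On the compact set $\{(x,y):u(x)\leq s,\ |v(y)-t|\leq\sigma\}$ consider
\[
\Psi(x,y)=\kappa\bigl(v(y)-t\bigr)-\bigl(u(x)-s\bigr)-\beta\operatorname{dist}(x,y)^2 .
\]
On the diagonal, $\Psi\leq(\kappa-\kappa')(v-t)\leq0$, with equality only where $v=t$. We claim that $\Psi\leq0$ everywhere if $\beta$ is large.

Otherwise the maximum is positive for arbitrarily large $\beta$, and is attained with $x\neq y$. As $\beta\to\infty$, the maximum points accumulate only at diagonal points where $v=t$. So for large $\beta$ the points $x$ and $y$ are close together in a fixed compact subset of $\Omega$, and $|v(y)-t|<\sigma$. Fix such a $\beta$.

To remove the constraint $u(x)\leq s$, replace $u$ in $\Psi$ by $\gamma(u)=u+\Lambda(u-s)_+^3$. As $\Lambda\to\infty$ the new maximum points approach the old ones, so for large $\Lambda$ they have the same properties. By Lemma \ref{visc} and $\gamma'\geq1$, we have
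\[
\theta^+[\gamma(u)]\leq|\nabla\gamma(u)|,\qquad\theta^+[\kappa v]\geq\kappa^{-1}|\nabla(\kappa v)|
\]
in the viscosity sense, for nonzero gradients.

We now apply the theorem on sums \cite[Theorem 3.2]{CIL}, together with the second variation formula for distance, as in \cite{I,AFS}. Let $\ell=\operatorname{dist}(x,y)>0$. We obtain a limiting superjet $(a',X')$ of $\kappa v$ at $y$ and a limiting subjet $(a,X)$ of $\gamma(u)$ at $x$. The vectors $a$ and $a'$ have length $2\beta\ell$ and are tangent to the geodesic from $x$ to $y$. Parallel transport along it takes $a$ to $a'$, and under this identification $X'-X\leq C\beta\ell^2g$. The two values of $P$ differ by at most $C\ell$. Here $C$ depends only on the curvature and on $\nabla K$ in the compact set. Subtracting the two viscosity inequalities gives
\[
(\kappa^{-1}-1)\,2\beta\ell\leq C\ell ,
\]
which is false for large $\beta$. This proves the claim.

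The set $S=\{u\leq s\}\cap\{v\geq t\}$ is nonempty, and on it $u=s$ and $v=t$. Taking $x\in S$ in $\Psi\leq0$ gives $v(y)\leq t+\beta\kappa^{-1}\operatorname{dist}(x,y)^2$ for $y$ near $x$. So $\nabla v=0$ at every point of $S$ where $v$ is differentiable. Since $t$ is regular, $\mathcal H^n(S)=0$.

Taking instead $y\in\{v=t\}$ gives $u(x)\geq s-\beta\operatorname{dist}(x,\{v=t\})^2$. Moreover $u>s$ on $\{v>t\}$. Near a point of $S$, Lemma \ref{leaves} shows that $\{v=t\}$ is a $W^{2,p}$ graph with $\theta^+\geq0$, and $\{v>t\}$ is the region above it. Lemma \ref{contact} now gives $\mathcal H^n(S)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Proposition \ref{speed}, $T'\geq1$ almost everywhere. Since $T$ is nondecreasing and nonnegative, $T(t)\geq\int_0^tT'\geq t$. Hence $u\geq v$ wherever $v>0$. On the rest of $\Omega$ we have $u\geq0=v$.
\end{proof}

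\section{Applications and examples}\label{s7}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (i), condition (c) holds with $f=0$. If $D$ were a well, the function $w$ would attain its minimum $c$ in $D$. Since $\N[c]=\tr K\geq0=\N[w]$, the strong maximum principle would give $w\equiv c$, which is absurd. In case (ii), existence follows from the last assertion of Theorem \ref{exist}, and there is no well because a well is bounded by a MOTS. In both cases Theorem \ref{unique} applies.
\end{proof}

\textbf{The outermost MOTS.} The trapped region is the union of all precompact open sets with smooth boundary satisfying $\theta^+\leq0$. If it is nonempty and $n\leq6$, it is bounded by a smooth MOTS, the outermost one; see \cite{AM,E,AEM}. Corollary \ref{cor}(ii) applies to every $E_0$ that contains the trapped region. So there is exactly one weak flow from the outermost MOTS. If the trapped region is empty, there is exactly one weak flow from every $E_0$.

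\medskip
\textbf{Failure of existence.} In Euclidean space let $K$ have compact support, with $K=-cg$ on a closed unit ball disjoint from $\bar E_0$. The round unit sphere in $\R^{n+2}$ lying over this ball has $\theta^+\leq n+1-nc$. By Lemma \ref{barrier}, there is no weak solution when $c>(n+1)/n$.

\medskip
\textbf{Failure of uniqueness.} In Euclidean space let $E_0=B_1$ and $K=k(r)g$, where $r=|x|$. Consider radial functions $u$ and fields $\bar\nu=(a(r)\partial_r,-\sqrt{1-a^2})$ with $u'=a|u'|$. Equation \eqref{calib} becomes
\begin{equation}\label{ode}
a'+G(r,a)=|u'|,\qquad G(r,a)=na/r+(n+1-a^2)k(r).
\end{equation}
Choose a smooth function $a_*$ that equals $1$ on $[1,2]\cup[4,\infty)$, with $|a_*|<1$ on $(2,3)\cup(3,4)$, $a_*(3)=-1$ and $a_*''(3)>0$. Choose a smooth function $\omega$ that vanishes on $[2,4]$, is positive elsewhere, and equals $n/r$ for large $r$. Define $k$ on $[1,\infty)$ by $a_*'+G(r,a_*)=\omega$, and extend $K$ smoothly over $E_0$. Then $K$ has compact support. For $r<3$ close to $3$ we have
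\[
G(r,-1)=-a_*'(r)+O\bigl((r-3)^2\bigr)>0 .
\]

For each $c<3$ close to $3$ we define a solution of \eqref{ode} with $u(1)=0$.
\begin{itemize}
\item On $[3,\infty)$ let $a=a_*$ and $u'=\omega$.
\item On $[c,3]$ let $a=-1$ and $u'=-G(r,-1)$.
\item For $r<c$ let $u'=0$, and solve $a'=-G(r,a)$ inwards from $a(c)=-1$, until $a$ first reaches $1$ at a radius $c'$.
\item On $[1,c']$ let $a=1$ and $u'=\omega$.
\end{itemize}
In the third step, $a$ cannot return to $-1$ near $r=3$, where $G(r,-1)>0$. On $[2,c]$ it stays close to $a_*$ and below it. Since $G(r,1)=\omega>0$ for $r<2$, continuous dependence shows that $c'$ exists and is slightly less than $2$.

For $c$ close to $3$, the function $u$ is positive on $\Omega$ and proper. Its sublevel sets are adapted. Its two plateaus $\{c'<r<c\}$ and $\{3<r<4\}$ are foliated by the graphs with $w'=a/\sqrt{1-a^2}$. As in Section \ref{s4}, $(u,\bar\nu)$ is a weak solution. It is strictly decreasing exactly on $[c,3]$, so different values of $c$ give different solutions. The annulus $\{3<r<4\}$ is a well.

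\begin{thebibliography}{AMS}
\bibitem[AEM]{AEM} L. Andersson, M. Eichmair and J. Metzger, \emph{Jang's equation and its applications to marginally trapped surfaces}, Contemp. Math. 554 (2011), 13--45.
\bibitem[AMS]{AMS} L. Andersson, M. Mars and W. Simon, \emph{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. 12 (2008), 853--888.
\bibitem[AM]{AM} L. Andersson and J. Metzger, \emph{The area of horizons and the trapped region}, Comm. Math. Phys. 290 (2009), 941--972.
\bibitem[AFS]{AFS} D. Azagra, J. Ferrera and B. Sanz, \emph{Viscosity solutions to second order partial differential equations on Riemannian manifolds}, J. Differential Equations 245 (2008), 307--336.
\bibitem[CIL]{CIL} M. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
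\bibitem[D]{D} C. Dong, \emph{The $\sigma$-inverse mean curvature flow and the generalized Penrose conjecture}, arXiv:2605.26504.
\bibitem[E]{E} M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. 83 (2009), 551--583.
\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem[G]{G} E. Giusti, \emph{On the equation of surfaces of prescribed mean curvature}, Invent. Math. 46 (1978), 111--137.
\bibitem[HI]{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.
\bibitem[HW]{HW} G. Huisken and M. Wolff, \emph{On the evolution of hypersurfaces along their inverse spacetime mean curvature}, arXiv:2208.05709.
\bibitem[I]{I} T. Ilmanen, \emph{Generalized flow of sets by mean curvature on a manifold}, Indiana Univ. Math. J. 41 (1992), 671--705.
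\bibitem[MS]{MS} J. M. Maz\'on and S. Segura de Le\'on, \emph{A non-homogeneous elliptic problem dealing with the level set formulation of the inverse mean curvature flow}, J. Differential Equations 259 (2015), 2762--2806.
\bibitem[Me]{Me} J. Metzger, \emph{Blowup of Jang's equation at outermost marginally trapped surfaces}, Comm. Math. Phys. 294 (2010), 61--72.
\bibitem[Mo]{Mo} K. Moore, \emph{On the evolution of hypersurfaces by their inverse null mean curvature}, J. Differential Geom. 98 (2014), 425--466. Numbering refers to arXiv:1211.5325.
\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem II}, Comm. Math. Phys. 79 (1981), 231--260.
\bibitem[So]{So} B. Solomon, \emph{On foliations of $\R^{n+1}$ by minimal hypersurfaces}, Comment. Math. Helv. 61 (1986), 67--83.
\bibitem[T]{T} I. Tamanini, \emph{Regularity results for almost minimal oriented hypersurfaces in $\R^n$}, Quaderni del Dipartimento di Matematica, Universit\`a di Lecce, 1984.
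\bibitem[X]{X} K. Xu, \emph{Inverse mean curvature flow with outer obstacle}, arXiv:2405.15181.
\bibitem[Y]{Y} W. Yu, \emph{Blowup rate control for solution of Jang's equation and its application on Penrose inequality}, arXiv:1906.08841.
\bibitem[Z]{Z} K.-W. Zhao, \emph{On blowup of regularized solutions to Jang equation and constant expansion surfaces}, arXiv:2112.02490.
\end{thebibliography}
\end{document}
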